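\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Counting multiple Aharonov--Bohm eigenvalues]{Counting the multiple eigenvalues of Aharonov--Bohm operators with a moving pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet eigenvalues of the Aharonov--Bohm operator with half-integer circulation as the pole ranges over a whole simply connected planar domain. We prove that they solve a closed system of elliptic equations in the position of the pole. Written in the Poincar\'e metric, the system is the same for all domains. For a generic smooth domain we count the poles at which the $j$-th eigenvalue is multiple. Their number is $1+n_j+2t_j$, where $n_j$ counts the boundary nodal points of the $j$-th eigenfunction of the Laplacian and $t_j$ counts the poles at which three nodal lines meet. In every bounded simply connected domain, the first eigenvalue is double for exactly one position of the pole.
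\end{abstract}

\maketitle

\section{Introduction}

We identify $\R^2$ with $\C$ and write $\theta_a$ for the polar angle centred at a point $a$. The Aharonov--Bohm potential with pole $a$ and circulation $1/2$ is
\[
A_a=\tfrac12\nabla\theta_a .
\]
Its magnetic field is concentrated at $a$, yet it changes the spectrum of a particle moving around that point. With this circulation the operator $(i\nabla+A_a)^2$ is equivalent to a real one. Its real eigenfunctions have nodal lines, and an odd number of these end at the pole \cite{HHOO}. Poles at which three or more lines meet produce candidates for spectral minimal partitions \cite{BH,HH,NT}.

Let $\Omega\subset\C$ be bounded, open and connected. For $a\in\Omega$ we consider
\begin{equation}\label{Ea}\tag{$E_a$}
\begin{cases}
(i\nabla+A_a)^2u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in the sense of the Friedrichs extension $H_a$ from $C_c^\infty(\Omega\setminus\{a\})$. Its eigenvalues, repeated according to multiplicity, are $\lambda_1^a\le\lambda_2^a\le\cdots$. Those of the Dirichlet Laplacian are denoted by $\lambda_j$, with real normalized eigenfunctions $\varphi_j$. The following facts are known.

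\begin{theorem}[{\cite{BNNT,Lena}}]\label{t:known}
The map $a\mapsto\lambda_j^a$ is continuous in $\Omega$, and it is real analytic near every pole at which $\lambda_j^a$ is simple. If $\Omega$ is simply connected, then $\lambda_j^a\to\lambda_j$ as $\operatorname{dist}(a,\partial\Omega)\to0$.
\end{theorem}

The local behaviour of these maps has been studied in detail. If $\lambda_j^a$ is simple and its eigenfunction has $k$ nodal lines at the pole, the variation of the eigenvalue starts with a harmonic polynomial of degree $k$ \cite{AF15,AF16}. Asymptotics near the boundary are given in \cite{NNT,AFNN}. For a double eigenvalue, Abatangelo and Nys \cite{AN} found sufficient conditions for the degeneracy to be isolated. Abatangelo and Felli \cite{AF24} proved that it always splits along the directions of certain open cones, and asked whether the splitting is uniform.

Much less is known about the whole domain. The first eigenvalue has an interior maximum, where it is double \cite{NT,BNNT}. A Berry phase argument predicts that every level is degenerate for some pole \cite{ACG,BP}, and the computations of Berry and Popescu \cite{BP} show degeneracies annihilating in pairs as the domain is deformed. To our knowledge, the set of degenerate poles has been determined only for the first eigenvalue of the disk. There Abatangelo \cite{Ab} proved that it reduces to the centre, and pointed out the lack of global results on how rare multiple eigenvalues are.

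\bigskip

This paper addresses the global question. We say that $a_0$ is a \emph{conical point} of $\lambda_j^a$ if $\lambda_j^{a_0}$ is double and each of its real eigenfunctions has exactly one nodal line at the pole. We say that $a_0$ is a \emph{triple point} of $\lambda_j^a$ if $\lambda_j^{a_0}$ is simple and its eigenfunction has exactly three nodal lines at the pole. Let $D$ be the unit disk, and let $\mathcal P\subset C^5(\overline D,\R^2)$ be the open set of embeddings. A property holds for a \emph{generic domain} if it holds for $\Omega=\Phi(D)$ for all $\Phi$ in a residual subset of $\mathcal P$.

\begin{theorem}\label{t:count}
For a generic domain, the following statements hold for every $j\ge1$.
\begin{enumerate}
\item[(i)] The number $c_j$ of poles with $\lambda_j^a=\lambda_{j+1}^a$ is finite and positive. Each such pole $a_0$ is a conical point, and there is $C>0$ such that
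\begin{equation}\label{cone}
\lambda_j^a+C|a-a_0|\le\lambda_j^{a_0}\le\lambda_{j+1}^a-C|a-a_0|
\qquad\text{for all $a$ near $a_0$}.
\end{equation}
\item[(ii)] Where $\lambda_j^a$ is simple, its critical points are exactly its triple points. Their number $t_j$ is finite.
\item[(iii)] The eigenvalue $\lambda_j$ is simple, and $\partial_\nu\varphi_j$ has a finite number $n_j$ of zeros on $\partial\Omega$. With $c_0=0$,
\begin{equation}\label{count}
c_{j-1}+c_j=1+n_j+2t_j .
\end{equation}
\end{enumerate}
\end{theorem}

The left-hand side of \eqref{count} is the number of poles at which $\lambda_j^a$ is multiple. Thus the degeneracies, together with the boundary nodal points of $\varphi_j$, determine the number of triple junctions at each level. Since $n_j$ is even, $c_j$ has the parity of $j$. If $j\ge2$ and $n_j=0$, a triple point must exist. By \eqref{cone}, in a generic domain every multiple eigenvalue splits uniformly in all directions.

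Finiteness can fail in special domains: the disk contains a whole circle of degenerate poles (Section \ref{s:sym}). The lower bound in \eqref{count} holds without genericity.

\begin{theorem}\label{t:lower}
Let $\Omega$ be simply connected with boundary of class $C^5$, and let $\lambda_j$ be simple. If $\partial_\nu\varphi_j$ has at least $n\ge0$ simple zeros, then $\lambda_j^a$ is multiple for at least $n+1$ positions of the pole.
\end{theorem}

For the first eigenvalue the answer is complete, and it requires neither genericity nor regularity.

\begin{theorem}\label{t:first}
Let $\Omega$ be bounded, open and connected. There is at most one pole $a_*\in\Omega$ at which $\lambda_1^a$ is multiple, and there is exactly one if $\Omega$ is simply connected. This pole is a conical point, and $\lambda_1^a<\lambda_1^{a_*}$ for all $a\ne a_*$. At every other pole $\lambda_1^a$ is analytic with nonzero gradient.
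\end{theorem}

The existence of $a_*$ is the result of \cite{NT,BNNT} recalled above. Its uniqueness is what is new. It extends the theorem of \cite{Ab} from the disk to, for instance, all rectangles and all regular polygons.

\begin{corollary}\label{c:sym}
Let $\Omega$ be bounded, simply connected and invariant under a nontrivial rotation about $0$. Then $\lambda_1^a$ is double if and only if $a=0$.
\end{corollary}

The local mechanism behind Theorems \ref{t:count} and \ref{t:lower} is an exact law coupling all the eigenvalues. Let $R(a)$ be the conformal radius of $\Omega$ at $a$.

\begin{theorem}\label{t:system}
Let $\Omega$ be bounded and simply connected, and set $\mu_j(a)=1/\lambda_j^a$. For almost every $a\in\Omega$ all eigenvalues are simple. At every such pole,
\begin{equation}\label{system}
\Delta\mu_j=2|\nabla\mu_j|\bigg(\sum_{i\ne j}\frac{|\nabla\mu_i|}{\mu_j-\mu_i}-\frac1{R}\bigg)
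\qquad\text{for all }j\ge1 .
\end{equation}
The derivatives are taken with respect to $a$, and the series converges absolutely.
\end{theorem}

If gradients and the Laplacian are taken in the Poincar\'e metric $2|da|/R$, the system reads
\[
\Delta\mu_j+|\nabla\mu_j|=2|\nabla\mu_j|\sum_{i\ne j}\frac{|\nabla\mu_i|}{\mu_j-\mu_i},
\]
and no longer refers to the domain. The right-hand side is a two-dimensional analogue of the interaction in Calogero's goldfish system \cite{Cal}. We do not know how fast $c_j$ and $t_j$ grow with $j$.

Several ingredients of the proofs come from earlier work. Forms of the first variation formula in Lemma \ref{l:first} appear in \cite{AF16,AN} and, on the sphere, in \cite{TW}. Identifying a derivative with respect to a branch point by its singular part is a classical device, used for instance in \cite{SMJ}. Lemma \ref{l:ground} is essentially from \cite{HHOO}, and the transversality method is that of Uhlenbeck \cite{Uhl}.

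\bigskip

Section \ref{s:prel} passes to a real problem and introduces a singular solution that detects the leading coefficient at the pole. Section \ref{s:pert} differentiates the eigenfunctions with respect to the pole, proves Theorem \ref{t:system}, and computes the index of $\nabla\lambda_j^a$ at conical and triple points. Section \ref{s:first} proves Theorem \ref{t:first}. Section \ref{s:bdry} studies the gradient near the boundary and derives Theorem \ref{t:lower} and formula \eqref{count}. Section \ref{s:gen} shows that the hypotheses needed for this formula are generic. Section \ref{s:sym} treats symmetric domains.

\section{Preliminaries}\label{s:prel}

\subsection{An equivalent real problem}
Fix $a\in\Omega$ and write $\zeta=z-a=re^{i\theta}$. The double covering
\[
\widetilde\Omega=\{\xi\in\C:\ a+\xi^2\in\Omega\}
\]
is open, connected and symmetric about $0$. A \emph{section} is an odd function on $\widetilde\Omega$, regarded as a two-valued function of $z=a+\xi^2$. In particular $\zeta^{1/2}=\xi$ is a section. Derivatives and integrals refer to $z$ unless stated otherwise. The product of two sections is a function on $\Omega$, and we set $\langle v,w\rangle=\int_\Omega vw$, without complex conjugation.

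Multiplication by $e^{-i\theta/2}$ turns $H_a$ into $-\Delta$ acting on sections \cite{HHOO}. The form domain $\HH_a$ is the closure, in the Dirichlet norm, of the smooth sections with compact support in $\Omega\setminus\{a\}$. Equivalently, it consists of the odd functions in $H^1_0(\widetilde\Omega)$. Every $v\in\HH_a$ satisfies $v/r\in L^2$, because its angular frequencies are half-integers. It belongs to $\Dom(H_a)$ if and only if $\Delta v$, computed in $\Omega\setminus\{a\}$, is in $L^2$. From now on eigenfunctions are real sections.

By separation of variables, a real section of finite energy which solves $-\Delta u=\lambda u$ near $a$ has a termwise differentiable expansion
\begin{equation}\label{exp}
u=\Re\sum_{k\ge1\text{ odd}}b_k(u)\,\zeta^{k/2}E_k(\lambda r^2).
\end{equation}
Here $E_k(x^2)$ is the multiple of $x^{-k/2}J_{k/2}(x)$ with $E_k(0)=1$. If $k$ is the least index with $b_k(u)\ne0$, then $u$ has $k$ nodal lines at $a$, and we say that it has \emph{order} $k/2$. We abbreviate $b=b_1$.

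\subsection{The leading coefficient and the singular solution}
For a complex section $v$ and small $r$, let
\[
y_v(r)=\frac{r^{1/2}}{2\pi}\int_0^{2\pi}v\,e^{-i\theta/2}\,d\theta .
\]
Then $y_{\Delta v}=y_v''$. If $v\in\Dom(H_a)$, it follows that $y_v\in H^2(0,r_0)$ for small $r_0$, and $y_v(0)=0$ since $v/r\in L^2$. Hence
\[
b(v):=2y_v'(0)
\]
is a complex linear functional on $\Dom(H_a)$, bounded in the graph norm. For $u$ as in \eqref{exp},
\begin{equation}\label{ysin}
y_u(r)=b_1(u)\,\frac{\sin(r\sqrt\lambda)}{2\sqrt\lambda},
\end{equation}
so the two definitions of $b$ agree.

Let $\chi\in C_c^\infty(\Omega)$ be a radial cut-off function, equal to $1$ near $a$. Define
\[
W=\chi\zeta^{-1/2}+H_a^{-1}\Delta(\chi\zeta^{-1/2}).
\]
This is the unique harmonic section in $\Omega\setminus\{a\}$ with $W-\chi\zeta^{-1/2}\in\HH_a$. It belongs to $L^2$.

\begin{lemma}\label{l:W}
For every $v\in\Dom(H_a)$,
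\begin{equation}\label{pair}
\langle W,H_av\rangle=\pi b(v).
\end{equation}
If $\Omega$ is simply connected and $f:\Omega\to D$ is the conformal map with $f(a)=0$ and $f'(a)=1/R$, then
\begin{equation}\label{Wf}
W=R^{-1/2}\big(f^{-1/2}-\overline{f^{1/2}}\big),\qquad y_{\overline W}(r)=1-\frac rR .
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry of $H_a$,
\[
\langle W,H_av\rangle=\langle\chi\zeta^{-1/2},-\Delta v\rangle+\langle\Delta(\chi\zeta^{-1/2}),v\rangle
=2\pi\int_0^\infty(\chi''y_v-\chi y_v'')\,dr=2\pi y_v'(0).
\]
The section $R^{-1/2}(f^{-1/2}-\overline{f^{1/2}})$ is harmonic, and it vanishes where $|f|=1$. Near $a$ it equals $\zeta^{-1/2}-R^{-1}\bar\zeta^{1/2}$, plus terms in $\zeta^{k/2}$ with $k\ge1$ and in $\bar\zeta^{k/2}$ with $k\ge3$. By conformal invariance of the Dirichlet integral, it differs from $\chi\zeta^{-1/2}$ by an element of $\HH_a$. This proves both formulas in \eqref{Wf}.
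\end{proof}

Let $\{u_i\}$ be an orthonormal basis of eigenfunctions, and set $g_i=\frac\pi2|b(u_i)|^2$. By \eqref{pair} and Parseval's identity,
\begin{equation}\label{parseval}
\langle W,u_i\rangle=\frac{\pi b(u_i)}{\lambda_i^a},\qquad
\sum_i\frac{g_i}{(\lambda_i^a)^2}=\frac1{2\pi}\|W\|_{L^2}^2 .
\end{equation}

\section{Perturbation theory with respect to the pole}\label{s:pert}

\subsection{The first variation}
Fix $a_0\in\Omega$, an eigenvalue $\lambda$ of $H_{a_0}$ of multiplicity $m$, and an orthonormal basis $u_1,\dots,u_m$ of its eigenspace. The objects $\zeta$, $\chi$, $W$ now refer to $a_0$. For $a$ near $a_0$ let
\[
T_a(z)=z+(a-a_0)\chi(z).
\]
Composition with $T_a$ maps $\HH_a$ onto $\HH_{a_0}$. It turns the Dirichlet integral and the $L^2$ product into forms that depend analytically on $a$. By analytic perturbation theory \cite[Chapter VII]{Kato}, as in \cite{Lena}, the spectral subspace of the $m$ eigenvalues of $H_a$ near $\lambda$ has a real orthonormal basis $u_l^a$ with the following properties. One has $u_l^{a_0}=u_l$, the map $a\mapsto v_l^a=u_l^a\circ T_a\in\HH_{a_0}$ is analytic, and
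\begin{equation}\label{M}
H_au_l^a=\sum_{l'}M_{ll'}(a)\,u_{l'}^a
\end{equation}
for an analytic real symmetric matrix $M(a)$.

We write $\partial_a$ and $\partial_{\bar a}$ for the Wirtinger derivatives at $a_0$, taken with $z$ fixed. We identify the gradient of a real function with the complex number $\nabla=2\partial_{\bar a}$. By the chain rule,
\begin{equation}\label{chain}
\partial_au_l=\partial_av_l-\chi\,\partial_zu_l,\qquad
\partial_{\bar a}u_l=\partial_{\bar a}v_l-\chi\,\partial_{\bar z}u_l .
\end{equation}

\begin{lemma}\label{l:first}
The section $p_l=\partial_au_l+\frac14b(u_l)W$ belongs to $\Dom(H_{a_0})$, and
\begin{equation}\label{peq}
(H_{a_0}-\lambda)p_l=\sum_{l'}(\partial_aM_{ll'})\,u_{l'}-\frac\lambda4\,b(u_l)W .
\end{equation}
Moreover
\begin{equation}\label{dM}
\partial_aM_{ll'}=\frac\pi4\,b(u_l)\,b(u_{l'}).
\end{equation}
In particular, if $\lambda_j^a$ is simple with normalized eigenfunction $u$, then
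\begin{equation}\label{grad}
\nabla\lambda_j^a=\frac\pi2\,\overline{b(u)}^{\,2},\qquad|\nabla\lambda_j^a|=g_j .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exp}, $\chi\partial_zu_l-\frac14b(u_l)\chi\zeta^{-1/2}\in\HH_{a_0}$. Hence $p_l\in\HH_{a_0}$ by \eqref{chain}. Differentiating \eqref{M} away from $a_0$ and using $\Delta W=0$, we obtain \eqref{peq} in $\Omega\setminus\{a_0\}$. Thus $\Delta p_l\in L^2$ and $p_l\in\Dom(H_{a_0})$. Pairing \eqref{peq} with $u_{l'}$ and using \eqref{parseval} gives \eqref{dM}.
\end{proof}

\begin{lemma}\label{l:dense}
Suppose that $\lambda_j^a$ has constant multiplicity $m$ on a nonempty open set $U$. Then $m=1$, and $\nabla\lambda_j^a$ does not vanish identically in $U$. Consequently, all eigenvalues are simple for almost every $a\in\Omega$.
\end{lemma}

\begin{proof}
Suppose that $b$ vanishes on the eigenspace of $\lambda_j^a$ for every $a\in U$. Let $k/2\ge3/2$ be the least order of all these eigenfunctions. We may assume that it is attained by $u_1$ at $a_0\in U$. By Lemma \ref{l:first}, the derivative $\dot u$ of $u_1^a$ with respect to $\Re a$ lies in $\HH_{a_0}$ and solves $H_{a_0}\dot u=\lambda\dot u$. Near $a_0$ it equals $\dot v-\partial_{x_1}u_1$. There the angular modes of $v_1^a$ with frequency less than $k/2$ vanish for all $a$, and hence so do those of $\dot v$. But $\partial_{x_1}u_1$ has the nonzero leading term $\frac k2\Re(b_k(u_1)\zeta^{k/2-1})$. So $\dot u$ has order $k/2-1$, a contradiction.

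If $m\ge2$, then near each point of $U$ the matrix $M$ is a multiple of the identity. The matrix in \eqref{dM} has rank at most one, so it must vanish, and we have just excluded this. Hence $m=1$, and the claim on the gradient follows from \eqref{grad}.

The multiplicity is upper semicontinuous, so it is locally constant on a dense open set. Therefore each $\lambda_j^a$ is simple on a dense open set. Near any pole, the discriminant of $M$ is then a nonzero analytic function, and its zero set is negligible.
\end{proof}

\subsection{The elliptic system}
Suppose that $\lambda_j^a$ is simple near $a_0$, with normalized eigenfunction $u^a$. Set $v^a=u^a\circ T_a$ and $b(a)=b(u^a)$. Since $T_a$ is a translation near $a_0$, formula \eqref{ysin} gives
\begin{equation}\label{yv}
y_{v^a}(r)=b(a)\,\frac{\sin\big(r\sqrt{\lambda_j^a}\big)}{2\sqrt{\lambda_j^a}} .
\end{equation}
In particular $b(a)$ is real analytic. Differentiating the normalization gives
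\begin{equation}\label{norm}
\langle\partial_au,u\rangle=\langle\partial_{\bar a}u,u\rangle=0 .
\end{equation}
Indeed, the derivative of $\int(v^a)^2\det DT_a=1$ is $2\langle\partial_av,u\rangle+\int u^2\partial_z\chi=0$. Now use \eqref{chain} and integrate by parts.

\begin{proposition}\label{p:vekua}
Let $\Omega$ be simply connected. Wherever $\lambda_j^a$ is simple,
\begin{equation}\label{vekua}
\partial_{\bar a}b=\tfrac12Q_j\,\bar b,\qquad\Delta\lambda_j^a=2Q_j\,|\nabla\lambda_j^a|,
\end{equation}
where $Q_j$ is the real, locally bounded function
\[
Q_j=\frac1R+\frac{g_j}{\lambda_j^a}+\sum_{i\ne j}\frac{\lambda_j^a\,g_i}{\lambda_i^a(\lambda_j^a-\lambda_i^a)} .
\]
\end{proposition}

\begin{proof}
By \eqref{parseval} and \eqref{Wf}, the series converges absolutely and is locally bounded. We work at $a_0$, with $\{u_i\}$ a full orthonormal basis of eigenfunctions, $u=u_j$ and $\lambda=\lambda_j^{a_0}$. Conjugating Lemma \ref{l:first}, we see that
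\[
q=\partial_{\bar a}u+\tfrac14\bar b\,\overline W\in\Dom(H_{a_0}),\qquad
(H_{a_0}-\lambda)q=(\partial_{\bar a}\lambda_j^a)\,u-\tfrac\lambda4\,\bar b\,\overline W .
\]
We compute $b(q)$ in two ways.

First, \eqref{parseval} and \eqref{norm} give
\[
\langle q,u\rangle=\frac{\pi\bar b^{\,2}}{4\lambda},\qquad
\langle q,u_i\rangle=\frac\pi4\,\frac{\lambda\,\bar b\,\overline{b(u_i)}}{\lambda_i^{a_0}(\lambda-\lambda_i^{a_0})}\quad(i\ne j).
\]
The eigenfunction expansion of $q$ converges in the graph norm. Hence
\begin{equation}\label{bq1}
b(q)=\sum_i\langle q,u_i\rangle\,b(u_i)=\frac{\bar b}2\Big(Q_j-\frac1R\Big).
\end{equation}

Second, near the pole we have $q=\partial_{\bar a}v-\partial_{\bar z}u+\frac14\bar b\,\overline W$. By \eqref{yv},
\[
y_{\partial_{\bar a}v}(r)=\tfrac12(\partial_{\bar a}b)\,r+O(r^3).
\]
The operator $\partial_{\bar z}$ raises angular frequencies by one. So only the term $\frac12\bar b\,\bar\zeta^{1/2}E_1(\lambda r^2)$ of \eqref{exp} contributes to $y_{\partial_{\bar z}u}$, and
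\[
y_{\partial_{\bar z}u}(r)=\tfrac14\bar b+O(r^2).
\]
Combining these with \eqref{Wf}, we obtain
\begin{equation}\label{bq2}
b(q)=2y_q'(0)=\partial_{\bar a}b-\frac{\bar b}{2R}.
\end{equation}
The first equation in \eqref{vekua} follows from \eqref{bq1} and \eqref{bq2}. Finally, by \eqref{dM},
\[
\Delta\lambda_j^a=4\partial_{\bar a}\Big(\frac\pi4b^2\Big)=\pi Q_j|b|^2=2Q_jg_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:system}]
Almost everywhere simplicity is Lemma \ref{l:dense}. At a pole where all eigenvalues are simple, \eqref{grad} gives $|\nabla\mu_i|=g_i/(\lambda_i^a)^2$. These numbers are summable by \eqref{parseval}. By \eqref{vekua},
\[
\Delta\mu_j=-\frac{\Delta\lambda_j^a}{(\lambda_j^a)^2}+\frac{2g_j^2}{(\lambda_j^a)^3}
=-2|\nabla\mu_j|\Big(Q_j-\frac{g_j}{\lambda_j^a}\Big).
\]
The $i$-th term of the series in $Q_j$ equals $|\nabla\mu_i|/(\mu_i-\mu_j)$, and \eqref{system} follows.
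\end{proof}

The system gives a short proof of the following fact, which also follows from \cite{AF15,AF16}.

\begin{corollary}\label{c:noext}
Let $\Omega$ be simply connected. At a local extremum of $a\mapsto\lambda_j^a$, the eigenvalue is multiple.
\end{corollary}

\begin{proof}
Where it is simple, $\lambda_j^a$ solves $\Delta\lambda_j^a=X\cdot\nabla\lambda_j^a$ for a locally bounded vector field $X$, by \eqref{vekua}. By the strong maximum principle it would be constant near an extremum. This contradicts Lemma \ref{l:dense}.
\end{proof}

\subsection{Conical points and triple points}

\begin{lemma}\label{l:index}
Let $a_0$ be a conical point or a triple point of $\lambda_j^a$. In a punctured neighbourhood of $a_0$, the eigenvalue is simple and has nonzero gradient. The index of $\nabla\lambda_j^a$ at $a_0$ is $+1$ at a conical point and $-2$ at a triple point. At a conical point with $\lambda_j^{a_0}=\lambda_{j+1}^{a_0}$, inequality \eqref{cone} holds.
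\end{lemma}

\begin{proof}
At a conical point, $b$ is a real linear isomorphism from the eigenspace onto $\C$. For every $h\in\C$ with $|h|=1$, the quadratic form $u\mapsto\frac\pi2\Re(h\,b(u)^2)$ therefore has one positive and one negative eigenvalue. By compactness, these are bounded away from zero uniformly in $h$. By \eqref{dM},
\[
M_{ll'}(a)=\lambda\delta_{ll'}+\frac\pi2\Re\big((a-a_0)\,b(u_l)b(u_{l'})\big)+O(|a-a_0|^2).
\]
This gives \eqref{cone}, and simplicity for $a\ne a_0$. Let $\Lambda(a)$ be either eigenvalue of $M(a)$, with unit eigenvector $x$. Then
\[
(a-a_0)\cdot\nabla\Lambda=x^{T}\big[(a-a_0)\cdot\nabla M\big]x=\Lambda(a)-\lambda+O(|a-a_0|^2).
\]
So on small circles $\nabla\Lambda$ points strictly inwards or strictly outwards, and its index is $+1$.

At a triple point $b(a_0)=0$. By Lemma \ref{l:first}, $\partial_au$ lies in the kernel of $H_{a_0}-\lambda$. By \eqref{norm} and simplicity it vanishes. Near the pole, \eqref{chain} then gives $\partial_av=\partial_zu$ and $\partial_{\bar a}v=\partial_{\bar z}u$. Comparing \eqref{yv} with \eqref{exp}, we find $\partial_ab=\frac32b_3(u)\ne0$ and $\partial_{\bar a}b=0$. Hence
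\[
b(a)=\tfrac32b_3(u)(a-a_0)+O(|a-a_0|^2),
\]
and the index is $-2$ by \eqref{grad}.
\end{proof}

\section{The first eigenvalue}\label{s:first}

In this section $\Omega$ is any bounded connected open set. We write $\tilde u$ for a section $u$ regarded as a function of $\xi\in\widetilde\Omega$. An eigenfunction gives an odd analytic solution of $-\Delta_\xi\tilde u=4\lambda|\xi|^2\tilde u$ in all of $\widetilde\Omega$.

\begin{lemma}\label{l:ground}
If $u$ is an eigenfunction for $\lambda_1^a$, then the sets $\{\tilde u>0\}$ and $\{\tilde u<0\}$ are connected, and $b(u)\ne0$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $\{\tilde u>0\}$. The function equal to $\tilde u$ on $U\cup(-U)$ and to zero elsewhere is odd, lies in $H_0^1(\widetilde\Omega)$, and has Rayleigh quotient $\lambda_1^a$. It is therefore an eigenfunction, and by analyticity it coincides with $\tilde u$. This proves the first claim.

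If $b(u)=0$, at least six sectors of alternating sign meet at $\xi=0$. Joining two positive sectors by an arc in $\{\tilde u>0\}$, we obtain a Jordan curve through $0$ which lies in $\{\tilde u\ge0\}$ and separates two negative sectors. This is impossible, because $\{\tilde u<0\}$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
By Lemma \ref{l:ground}, $b$ is injective on the first eigenspace. Thus $\lambda_1^a$ is either simple, with nonzero gradient by \eqref{grad}, or double, in which case $a$ is a conical point. If $\Omega$ is simply connected, Theorem \ref{t:known} shows that $\lambda_1^a$ has an extremum in $\Omega$, and there it must be double.

It remains to prove that if $\lambda_1^a$ is double, then
\begin{equation}\label{strictmax}
\lambda_1^{a'}<\lambda_1^a\qquad\text{for every }a'\in\Omega\setminus\{a\}.
\end{equation}
This clearly rules out a second double pole.

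Let $\pm\xi'$ be the points of $\widetilde\Omega$ above $a'$. Since the eigenspace is two-dimensional, it contains $u\ne0$ with $\tilde u(\pm\xi')=0$. The covering map is a homeomorphism from $\{\tilde u>0\}$ onto the open set $U=\{u\ne0\}\subset\Omega\setminus\{a,a'\}$. So a closed curve in $U$ lifts to a closed curve in $\{\tilde u>0\}$.

By the strong maximum principle, both $\xi'$ and $-\xi'$ lie in the closure of $\{\tilde u<0\}$. This closure is connected and does not meet the lifted curve. Hence the lifted curve has the same winding number about $\xi'$ and about $-\xi'$. Since $z-a'=(\xi-\xi')(\xi+\xi')$, the original curve has even winding number about $a'$. Therefore $(z-a')^{1/2}$ has a single-valued branch on $U$.

The function $|u|$ belongs to $H^1_0(U)$. Through this branch it defines a section $v\in\HH_{a'}$ with $v^2=u^2$ and with Rayleigh quotient $\lambda_1^a$. So $\lambda_1^{a'}\le\lambda_1^a$. If equality held, $v$ would be an eigenfunction of $H_{a'}$, and $v^2$ would be smooth near $a$. But
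\[
v^2=u^2=\tfrac12|b(u)|^2|z-a|+\tfrac12\Re\big(b(u)^2(z-a)\big)+O(|z-a|^2)
\]
is not differentiable at $a$. This proves \eqref{strictmax}.
\end{proof}

\section{The pole near the boundary and the counting formula}\label{s:bdry}

In this section $\Omega$ is simply connected with $C^5$ boundary, and $\lambda_j$ is simple. Let $F:D\to\Omega$ be conformal. By the Kellogg--Warschawski theorem, $F\in C^3(\overline D)$ and $F'\ne0$ on $\overline D$. We transplant everything to the disk and set
\[
\rho=|F'|^2,\qquad\varphi=\varphi_j\circ F,\qquad w(s)=-\partial_r\varphi(e^{is}),\qquad\Lambda(a)=\lambda_j^{F(a)}.
\]
The zeros of $w$ correspond to those of $\partial_\nu\varphi_j$, and simple zeros correspond to simple zeros. We write $a=te^{is}$ and $\delta=(1-t)/(1+t)$. By Theorem \ref{t:known}, $\Lambda(a)$ is simple for $t$ close to $1$.

\subsection{The gradient near the boundary}

\begin{lemma}\label{l:bdry}
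For $t$ close to $1$ we can write
\begin{equation}\label{gradI}
\nabla\Lambda=-\kappa\,e^{is}\,\bar I^{\,2},
\end{equation}
where $\kappa=\kappa(a)>0$ is continuous and $I=I(a)\in\C$ satisfies
\begin{equation}\label{limI}
\delta^{-1}\Re I\to w(s),\qquad\delta^{-2}\Im I\to w'(s)\qquad\text{as }t\to1,\text{ uniformly in }s.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the transplanted normalized eigenfunction. We regard it as a real function on $D$ slit along the radial segment from $a$ to $e^{is}$, with the sign chosen so that $\int_D\rho u\varphi\ge0$. For $z\in D$ put
\[
x=e^{-is}z,\qquad Y=\frac{1+x}{1-x},\qquad m=\frac{t-x}{1-tx}=\frac{1-\delta Y}{1+\delta Y}.
\]
The slit is the set where $m\le0$. Off the slit we write $m=e^{-2(\alpha+i\beta)}$ with $|\beta|<\pi/2$, so that
\[
\alpha+i\beta=\operatorname{artanh}(\delta Y),\qquad m^{-1/2}-\overline{m^{1/2}}=2e^{i\beta}\sinh\alpha .
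\]
The map $f$ of Lemma \ref{l:W}, for the pole $F(a)$, satisfies $f\circ F=\varepsilon m$ with $|\varepsilon|=1$. Differentiating at $a$ gives $F'(a)/(\varepsilon R)=-e^{-is}/(1-t^2)$. Hence, by \eqref{parseval} and \eqref{Wf},
\[
\pi^2F'(a)\,b^2=-\frac{4\Lambda^2e^{-is}}{1-t^2}\Big(\int_De^{i\beta}\sinh\alpha\;\rho u\Big)^2 .
\]
By \eqref{grad}, $\nabla\Lambda=\frac\pi2\overline{F'(a)b^2}$. So \eqref{gradI} holds with
\[
I=\frac{\lambda_j}{2\pi}\int_De^{i\beta}\sinh\alpha\;\rho u .
\]

To prove \eqref{limI}, it is enough to consider a sequence of poles converging to a point $e^{is_0}$. The function $|u|\in H_0^1(D)$ satisfies $-\Delta|u|\le\Lambda\rho|u|$ weakly in $D$, since a point has zero capacity. Comparison with the solution of the corresponding Dirichlet problem bounds $|u|$ in $L^\infty$. A second comparison gives
\begin{equation}\label{ubound}
|u(z)|\le C(1-|z|)\le C|1-x|,
\end{equation}
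with $C$ independent of the pole. On each smaller disk, $u$ is eventually a single-valued solution of $-\Delta u=\Lambda\rho u$. By interior estimates and \eqref{ubound}, every subsequence has a further subsequence converging locally uniformly to a normalized Dirichlet eigenfunction for $\lambda_j$. By simplicity and the choice of sign, $u\to\varphi$.

On the set $\{\delta|Y|>1/2\}$ we have $|1-x|<4\delta$. There $|u|\le C\delta$ and
\[
\sinh\alpha\le|m|^{-1/2}\le C\delta^{1/2}|t-x|^{-1/2}.
\]
So this set contributes $O(\delta^3)$ to $I$. On the set $\{\delta|Y|\le1/2\}$,
\[
\delta^{-1}\cos\beta\sinh\alpha=\Re Y+O(\delta^2|Y|^3),\qquad
\delta^{-2}\sin\beta\sinh\alpha=\Re Y\,\Im Y+O(\delta^2|Y|^4).
\]
After multiplication by $u$, both expressions are bounded by $C/|1-x|$, by \eqref{ubound}. Dominated convergence in the variable $x$ gives
\[
\delta^{-1}\Re I\to\frac{\lambda_j}{2\pi}\int_D\Re Y\;\rho\varphi,\qquad
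\delta^{-2}\Im I\to\frac{\lambda_j}{2\pi}\int_D\Re Y\,\Im Y\;\rho\varphi,
\]
with $Y$ taken at $s=s_0$. Since $\Re Y/2\pi$ is the Poisson kernel and $-\Delta\varphi=\lambda_j\rho\varphi$, the first limit is $w(s_0)$. For fixed $z$ we have $\partial_sY=-\frac i2(Y^2-1)$, and so $\partial_s\Re Y=\Re Y\,\Im Y$. The bound $|Y^2\varphi|\le C/|e^{is}-z|$ allows differentiation under the integral sign. Hence the second limit is $w'(s_0)$.
\end{proof}

In polar coordinates, \eqref{gradI} reads
\begin{equation}\label{polar}
\partial_t\Lambda=-\kappa\big((\Re I)^2-(\Im I)^2\big),\qquad\partial_s\Lambda=2\kappa t\,\Re I\,\Im I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We first determine the sign of $\Lambda-\lambda_j$ near the boundary; similar statements are proved in \cite{NNT,AFNN}. If $w(s)\ne0$, then $\partial_t\Lambda<0$ for $t$ close to $1$, by \eqref{limI} and \eqref{polar}. So $\Lambda>\lambda_j$ on a radial segment ending at $e^{is}$.

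Now let $s_0$ be a simple zero of $w$, and let $J$ be a small closed interval centred at $s_0$. For $t$ close to $1$, $\Im I\ne0$ on $J$. Moreover $\partial_s\Lambda$ is negative at the left end of $J$ and positive at the right end. Thus
\[
\Lambda_J(t)=\min_{s\in J}\Lambda(te^{is})
\]
is attained at an interior point of $J$. At that point $\Re I=0$, and hence $\partial_t\Lambda>0$. It follows that $\Lambda_J(t')<\Lambda_J(t)$ for all $t'$ slightly less than $t$. Being continuous, $\Lambda_J$ is strictly increasing. It tends to $\lambda_j$, so $\Lambda_J(t)<\lambda_j$.

We claim that $\{\Lambda\ne\lambda_j\}$ has at least $n+1$ components. For $n=0$ this holds because $w\not\equiv0$. For $n\ge1$, the $n$ given zeros divide $\partial D$ into $n$ arcs. In each arc choose the endpoint of one radial segment contained in $\{\Lambda>\lambda_j\}$. Suppose that these segments lie in $p$ components of $\{\Lambda>\lambda_j\}$. Within each component, extend its segments to a single polygonal tree whose only points on $\partial D$ are their endpoints.

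By Euler's formula, the $p$ disjoint trees divide $D$ into $n-p+1$ regions. Each region borders an arc of $\partial D$ between consecutive segments. That arc contains a simple zero of $w$, so the region contains points where $\Lambda<\lambda_j$. Hence $\{\Lambda<\lambda_j\}$ has at least $n-p+1$ components, and the claim follows.

On the boundary of each component we have $\Lambda=\lambda_j$, by Theorem \ref{t:known}. So each component contains a local extremum of $\Lambda$, and Corollary \ref{c:noext} concludes the proof.
\end{proof}

\subsection{The counting formula}
We call $\Omega$ \emph{nondegenerate} if the following two conditions hold.
\begin{itemize}
\item[(N1)] Every $\lambda_j$ is simple, and all zeros of $\partial_\nu\varphi_j$ are simple.
\item[(N2)] Whenever $a\in\Omega$ and an eigenfunction $u$ of $H_a$ has $b(u)=0$, its eigenvalue is simple and $b_3(u)\ne0$.
\end{itemize}

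\begin{proposition}\label{p:count}
Statements {\rm(i)--(iii)} of Theorem \ref{t:count} hold in every nondegenerate simply connected domain with $C^5$ boundary.
\end{proposition}

\begin{proof}
By (N2), $b$ is injective on every eigenspace of dimension greater than one. So every multiple eigenvalue is double and occurs at a conical point. By \eqref{grad} and (N2), the critical points of a simple eigenvalue are exactly its triple points.

Let $S\subset D$ be the closed set where $\Lambda$ is multiple or critical. By Lemma \ref{l:index}, its points are isolated. By (N1), $w+iw'$ never vanishes, so Lemma \ref{l:bdry} shows that $S$ stays away from $\partial D$. Hence $S$ is finite. It consists of $c_{j-1}+c_j$ conical points and $t_j$ triple points. Indices are invariant under the conformal change of variable. By Lemma \ref{l:index}, the winding number of $\nabla\Lambda$ along a circle $|a|=t$ close to $\partial D$ is therefore
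\[
c_{j-1}+c_j-2t_j .
\]

We compute the same number from Lemma \ref{l:bdry}. On that circle $I^2$ is continuous, and $\delta^{-1}\Re I+i\delta^{-2}\Im I$ is uniformly close to the nonvanishing function $w+iw'$. So $I$ is continuous, and it has the same winding number as $w+iw'$. The curve $w+iw'$ crosses the imaginary axis exactly $n_j$ times. At each crossing its argument has derivative $-1$. Its winding number is thus $-n_j/2$, and by \eqref{gradI} that of $\nabla\Lambda$ is $1+n_j$. This proves \eqref{count}.

Finally, $\Lambda>\lambda_j$ somewhere, as seen in the proof of Theorem \ref{t:lower}. So $\Lambda$ has an interior maximum, which is a conical point by Corollary \ref{c:noext}. By \eqref{cone}, $\lambda_j^a$ has a strict local minimum wherever it meets $\lambda_{j-1}^a$. At the maximum it therefore meets $\lambda_{j+1}^a$, and $c_j\ge1$.
\end{proof}

\section{Generic domains}\label{s:gen}

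By Proposition \ref{p:count}, Theorem \ref{t:count} follows once we show that (N1) and (N2) are generic.

We use the following transversality theorem \cite{Smale,Uhl}. Let $P$ and $X$ be open subsets of separable Banach spaces, and let $\mathcal F$ be a smooth map from $P\times X$ into a separable Banach space. Suppose that $0$ is a regular value of $\mathcal F$, and that each $\mathcal F(p,\cdot)$ is Fredholm of index zero. Then, for $p$ outside a meagre set, $0$ is a regular value of $\mathcal F(p,\cdot)$.

\begin{lemma}\label{l:N2}
Condition {\rm(N2)} holds for a generic domain.
\end{lemma}

\begin{proof}
\emph{Step 1: the map $\mathcal F$.} Fix $\Phi_0\in\mathcal P$, a pole $a_0\in\Omega_0=\Phi_0(D)$, and a number $\lambda_0>0$. Let $B\Subset\Omega_0$ be a disk centred at $a_0$, of radius $r_0<\lambda_0^{-1/2}$. Choose $\chi\in C_c^\infty(\Omega_0)$ equal to $1$ near $\overline B$. Choose a smooth $\eta$ equal to $1$ near $\partial\Omega_0$ and to $0$ near the support of $\chi$. For $(\Phi,a)$ near $(\Phi_0,a_0)$, the map
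\[
\Psi=\mathrm{id}+\eta\,(\Phi\circ\Phi_0^{-1}-\mathrm{id})+(a-a_0)\chi
\]
is a diffeomorphism from $\Omega_0$ onto $\Phi(D)$, and it is a translation on $B$. Let $\HH$ be the space of real sections in $\HH_{a_0}$ on $\Omega_0$. Let $\mathfrak q_\Psi$ and $\mathfrak m_\Psi$ be the Dirichlet form and the $L^2$ product pulled back by $\Psi$.

Fix a nonzero $\sigma\ge0$ in $C_c^\infty(0,r_0)$, and set
\[
\ell(v)=\int\sigma(r)\,e^{-i\theta/2}\,v .
\]
Suppose that $v$ solves $-\Delta v=\lambda v$ in $B$, with $\lambda$ near $\lambda_0$. Then \eqref{ysin} shows that $\ell(v)$ is a positive multiple of $b(v)$. Define
\[
\mathcal F(\Phi,a,\lambda,v)=\big(\mathfrak q_\Psi(v,\cdot)-\lambda\mathfrak m_\Psi(v,\cdot),\ \mathfrak m_\Psi(v,v)-1,\ \ell(v)\big)\in\HH^*\times\R\times\C .
\]
This map is smooth, and for fixed $\Phi$ it is Fredholm of index zero in $(a,\lambda,v)$. Its zeros correspond to the normalized eigenfunctions $u=v\circ\Psi^{-1}$ on $\Omega=\Phi(D)$ with $b(u)=0$.

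\smallskip
\emph{Step 2: $0$ is a regular value.} At a zero of $\mathcal F$ the differential has closed range. Suppose that $(\omega,\tau,\gamma)\in\HH\times\R\times\C$ annihilates this range. We transport $\omega$ to $\Omega$ and use polar coordinates centred at $a$. Varying $v$ in the direction of $v$ itself gives $\tau=0$. General variations of $v$ then give
\begin{equation}\label{omega}
(H_a-\lambda)\omega=-\sigma(r)\Re\big(\bar\gamma e^{-i\theta/2}\big).
\end{equation}

A variation of $\Phi$ corresponds to a vector field $V$ on $\Omega$ which vanishes near $\Psi(\overline B)$ and has arbitrary $C^5$ boundary values. On the support of $V$, both $u$ and $\omega$ solve the homogeneous equation. Therefore
\[
0=\int_\Omega\Big(\operatorname{div}V\,(\nabla u\cdot\nabla\omega-\lambda u\omega)-\nabla u\cdot(DV+DV^T)\nabla\omega\Big)
=-\int_{\partial\Omega}(V\cdot\nu)\,\partial_\nu u\,\partial_\nu\omega .
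\]
By unique continuation, $\partial_\nu u$ does not vanish identically. So $\partial_\nu\omega=0$ on an arc. Again by unique continuation, $\omega=0$ outside $\Psi(B)$.

We may now test \eqref{omega} with $r^{-1/2}\sin(r\sqrt\lambda)\Re(\bar\gamma e^{-i\theta/2})$, which is a solution of the homogeneous equation with locally finite energy. This gives $\gamma=0$. Then $\omega$ is analytic away from $a$ and vanishes on an open set, so $\omega=0$.

\smallskip
\emph{Step 3: conclusion.} By the transversality theorem, for $\Phi$ near $\Phi_0$ and outside a meagre set, the differential of $\mathcal F$ in $(a,\lambda,v)$ is bijective at every zero. Consider such a zero.

Let $h\in\C$, and let $\psi$ be an element of the eigenspace of $\lambda$ which is orthogonal to $u$. Moving the pole with velocity $h$ corresponds to a compactly supported vector field $V$ on $\Omega$, equal to $h$ on $\Psi(B)$. Since $b(u)=0$, we have $V\cdot\nabla u\in\HH_a$. By invariance under changes of variable, the first two components of $\mathcal F$ have zero derivative in the direction
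\[
(\dot a,\dot\lambda,\dot v)=\big(h,\ 0,\ (\psi+V\cdot\nabla u)\circ\Psi\big).
\]
The derivative of the third component is a positive multiple of
\[
b(\psi)+\tfrac32\,h\,b_3(u).
\]
If $b_3(u)=0$, the choice $\psi=0$, $h=1$ gives a nonzero element of the kernel. If $b_3(u)\ne0$ and $\lambda$ is multiple, we obtain one by taking $\psi\ne0$ and solving for $h$. Both cases are therefore excluded.

Countably many of the neighbourhoods used above cover all triples $(\Phi,a,\lambda)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:N1}
Condition {\rm(N1)} holds for a generic domain.
\end{lemma}

\begin{proof}
Generic simplicity of the Dirichlet spectrum is classical \cite{Uhl}. It also follows from the previous proof, with the pole and $\ell$ omitted. So for fixed $j$, the set of $\Phi$ for which $\lambda_j$ is simple is open and dense.

Let $A\subset\partial D$ be a closed half circle. Within that set, the condition that $\partial_\nu\varphi_j$ have only simple zeros on $\Phi(A)$ is open, by elliptic regularity. It suffices to prove that this condition is also dense. We perturb $\Omega$ along smooth vector fields $V$ which vanish near $\Phi(A)$.

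Let $y_0\in\Phi(A)$ be a zero of $\partial_\nu\varphi_j$. Let $G(x,y)$ be the kernel of the inverse of $-\Delta-\lambda_j$ on $\varphi_j^\perp$, and put $P(x)=\partial_{\nu(y)}G(x,y)|_{y=y_0}$. Since $\partial_\nu\varphi_j(y_0)=0$, the function $P$ solves $-\Delta P=\lambda_jP$ in $\Omega$. It vanishes on $\partial\Omega\setminus\{y_0\}$ and is unbounded near $y_0$.

The shape derivative $\dot\varphi$ of $\varphi_j$ satisfies $(-\Delta-\lambda_j)\dot\varphi=\dot\lambda_j\varphi_j$ in $\Omega$, and $\dot\varphi=-(V\cdot\nu)\partial_\nu\varphi_j$ on $\partial\Omega$. By Green's formula,
\[
\partial_\nu\dot\varphi(y_0)=\int_{\partial\Omega}(V\cdot\nu)\,\partial_\nu\varphi_j\,\partial_\nu P .
\]
By unique continuation, neither $\partial_\nu\varphi_j$ nor $\partial_\nu P$ vanishes identically on an arc. So this integral is nonzero for a suitable $V$.

By compactness there are finitely many such fields $V_l$ with the following property. For the domains $(\mathrm{id}+\sum_l\varepsilon_lV_l)(\Omega)$, zero is a regular value of $(\varepsilon,y)\mapsto\partial_\nu\varphi_j(y)$, for $\varepsilon$ small and $y$ in a boundary neighbourhood of $\Phi(A)$. By Sard's theorem, for almost every small $\varepsilon$ all zeros on $\Phi(A)$ are simple.
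\end{proof}

Proposition \ref{p:count} and Lemmas \ref{l:N2} and \ref{l:N1} together prove Theorem \ref{t:count}.

\section{Applications to symmetric domains}\label{s:sym}

\subsection{Invariance under a rotation}

\begin{proof}[Proof of Corollary \ref{c:sym}]
If an isometry $T$ preserves $\Omega$, then $H_a$ and $H_{T(a)}$ have the same spectrum. So $T$ fixes the unique pole $a_*$ of Theorem \ref{t:first}. A nontrivial rotation about $0$ fixes only $0$.
\end{proof}

The same argument shows that $a_*$ lies on every axis of symmetry of a simply connected domain.

\subsection{The disk}
We finally show that the finiteness in Theorem \ref{t:count} fails for $\Omega=D$. Let $z_{\nu,n}$ be the $n$-th positive zero of $J_\nu$. The first three distinct eigenvalues of $H_0$ are $z_{1/2,1}^2$, $z_{3/2,1}^2$ and $z_{5/2,1}^2$, and each is double. The sixth eigenvalue of the Dirichlet Laplacian is $z_{0,2}^2$. Since $z_{5/2,1}=5.76\ldots$ and $z_{0,2}=5.52\ldots$, we have
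\[
\lambda_5^0=\lambda_6^0>\lambda_6 .
\]
By \cite[Corollary 1.7]{AF24}, each double eigenvalue at the centre of the disk splits into one branch strictly below it and one strictly above it. So $\lambda_6^a>\lambda_6^0$ for small $a\ne0$. By Theorem \ref{t:known}, the maximum of $\lambda_6^a$ is then attained at a pole with $0<|a|<1$. By Corollary \ref{c:noext} and rotational invariance, $\lambda_6^a$ is multiple on a whole circle.

\end{document}
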